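\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Survival probability of the Grover walk on wide ladders and tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Segawa, Koyama, Konno and \v Stefa\v n\'ak showed that the survival probability of the Grover walk on the two-leg ladder of length $L$, with a sink and corner loops, typically decreases to its limit like $L^{-1}$. We solve the problem for a ladder whose cross-section is an arbitrary connected graph, with loops on both end layers and an arbitrary sink in the last layer. Up to an exponentially small error, the survival probability is $S_\infty+\alpha/(L+\beta)+\kappa(L)/(L+1)$, where $\kappa$ is periodic. The periodic term is absent for two legs. It destroys monotonicity for every planar ladder with three or more legs, and we compute it exactly for three. The same law is proved for zigzag nanotubes of odd circumference, where oscillations had been seen numerically. The part of the law due to cycles and loops is established for periodic tubes with arbitrary ends, together with a necessary and sufficient condition for the $L^{-1}$ term.
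\end{abstract}

\section{Introduction}

A random walker on a finite connected graph is absorbed by a sink with probability one. A quantum walker may avoid the sink forever \cite{KB}, because the evolution can have eigenvectors that vanish on it. For the Grover walk these dark states were classified in \cite{KSS}, using the spectral mapping theorem of \cite{HKSS}. Those with eigenvalues $\pm1$ are flows supported by cycles and loops. The others come from eigenfunctions of the random walk that vanish around the sink, and we call them standing waves.

Mare\v s, Novotn\'y, \v Stefa\v n\'ak and Jex \cite{MNSJ20} found that a longer ladder can transport the walker better than a shorter one. They traced this to a dark state stretched between loops at the two ends. Segawa, Koyama, Konno and \v Stefa\v n\'ak \cite{SKKS} orthogonalized the dark states of the two-leg ladder and proved that it has no standing waves. They obtained closed formulas for four arrangements of the corner loops. With a loop at the far end outside the sink, the survival probability decreases like $L^{-1}$ for all but special initial states. Without such a loop it converges exponentially.

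Less is known beyond two legs. In \cite{MNSJ22} a basis of the dark states with eigenvalue $-1$ is given for any graph, the stretching mechanism is discussed, and particular graphs are solved. The authors point to the lack of a general way to orthogonalize this basis. For carbon nanotubes, the numerical study \cite{MNJ} shows the same enhancement of transport. It also shows sudden drops at certain lengths, caused by dark states whose structure was left open.

In this paper the rung of the ladder is replaced by any connected graph $H$, which includes strips of any width, prisms and three-dimensional grids. Our main result, Corollary~\ref{cor:main}, is
\begin{equation}\label{eq:main}
S(L)=S_\infty+\frac{\alpha}{L+\beta}+\frac{\kappa(L)}{L+1}+O(\rho^L),\qquad 0<\rho<1,
\end{equation}
with explicit $S_\infty$ and $\alpha$, and with $\kappa\geq0$ periodic in $L$. For $H=K_2$ we have $\kappa=0$ and recover the law of \cite{SKKS}. In general the periodic term is as large as the term of the stretched state. For example, on the three-leg ladder the uniform state at a corner survives with probability exactly $3/(5(L+1))$ if $8$ divides $L+1$, and with probability zero otherwise.

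Several of our tools are borrowed. Electrical networks were applied to localization of the Grover walk in \cite{APVW}, and its eigenprojections were related to Laplacians and signless Laplacians in \cite{MZ}. In place of an orthonormal basis we use an energy estimate modelled on Saint-Venant's principle \cite{Toupin}. Divisibility conditions for Laplacian eigenvectors of grids to vanish on given vertices are known in control theory \cite{NP}. To treat all cross-sections at once we use the theorem of Ihara, Serre and Tate on roots of unity on curves \cite{Lang}.

Section~\ref{sec:not} defines the model and splits the survival probability into three parts. Section~\ref{sec:flows} treats cycles and loops on an arbitrary periodic tube. Section~\ref{sec:waves} treats the standing waves and proves (\ref{eq:main}). Section~\ref{sec:concl} contains the conclusions, and the Appendix proves the finiteness statement behind the periodicity of $\kappa$.

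\section{Notation}\label{sec:not}

Let $G$ be a finite connected graph with vertex set $V$ and arc set $E$. An edge gives two opposite arcs $e,\bar e$, and a loop gives one arc $e=\bar e$. The origin and terminus of $e$ are $o(e)$ and $t(e)$, and $\deg v$ counts the arcs with origin $v$. A graph is called bipartite if it has no odd cycle and no loop. For $\varphi\in\mathbb C^E$ put
\[
(\dv\varphi)(v)=\sum_{o(e)=v}\varphi(e),\qquad (R\varphi)(e)=\varphi(\bar e),\qquad
(C\varphi)(e)=\frac{2(\dv\varphi)(o(e))}{\deg o(e)}-\varphi(e).
\]
The Grover walk is $U=CR$. The sink is a nonempty set $V_s\subset V$, and $\Pi$ projects onto the arcs whose origin is not in $V_s$. Let $G^\circ$ be $G$ with $V_s$ deleted. For a unit vector $\psi$ supported on the arcs of $G^\circ$, the survival probability is
\[
S=\lim_{\tau\to\infty}\|(\Pi U)^\tau\psi\|^2 .
\]

Let $A$ and $D$ be the adjacency and degree matrices, a loop contributing $1$ to each. The transition matrix $T=D^{-1}A$ is self-adjoint for $\langle f,g\rangle_D=\langle f,Dg\rangle$. For $f\in\mathbb C^V$ define $f_o(e)=f(o(e))$ and $f_t(e)=f(t(e))$. For $\eps=\pm1$ let
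\[
\cN^\eps=\{\varphi\text{ supported on }G^\circ:\ R\varphi=\eps\varphi,\ \dv\varphi=0\}.
\]
We call these vectors flows and write $\cK=\cN^{-}$, $\cM=\cN^{+}$ as in \cite{SKKS}. Let $\cF$ be the span of the eigenfunctions of $T$ that vanish on $V_s$ and on its neighbours. The space of standing waves is $\cT=\{f_o+g_t:f,g\in\cF\}$. We write $S_{\cK},S_{\cM},S_{\cT}$ for the squared norms of the projections of $\psi$ onto these spaces.

Put $q^\eps=\dv(\psi+\eps R\psi)$. For a $T$-invariant subspace $\cG\subset\cF$ define
\begin{equation}\label{eq:s}
s(\cG)=\sum_f\sum_{\eps=\pm1}\frac{|\langle f,q^\eps\rangle|^2}{2(1+\eps\mu_f)},
\end{equation}
where $f$ runs over a $D$-orthonormal eigenbasis of $\cG$ and $Tf=\mu_ff$. This quantity is additive over orthogonal invariant subspaces. The decomposition in the next lemma is due to \cite{KSS}, and the formulas are standard linear algebra (compare \cite{APVW,MZ}). We include a proof to fix conventions.

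\begin{lemma}\label{lem:dec}
We have $S=S_{\cK}+S_{\cM}+S_{\cT}$ and $S_{\cT}=s(\cF)$. Moreover,
\begin{equation}\label{eq:lap}
S_{\cK}+S_{\cM}=1-\frac12\sum_{\eps=\pm1}\langle q^\eps,(Q^\eps)^{+}q^\eps\rangle ,
\end{equation}
where $Q^\eps$ is the matrix $D+\eps A$ of the graph $G^\circ$ and $(\cdot)^+$ is the pseudoinverse.
\end{lemma}

\begin{proof}
If $\Pi U\varphi=\lambda\varphi$ with $|\lambda|=1$, then comparing norms gives $U\varphi=\lambda\varphi$ and $\Pi\varphi=\varphi$. The span of these dark vectors reduces $\Pi U$, and on its complement the spectral radius is below one. So $S$ is the squared norm of the projection of $\psi$ onto this span. Since $R\varphi=\lambda C\varphi$, an eigenvector of $U$ is dark exactly when it vanishes on both $e$ and $\bar e$ whenever $o(e)\in V_s$.

On the orthogonal complement of $\{f_o+g_t:f,g\in\mathbb C^V\}$ we have $U=-R$. The dark vectors there span $\cK\oplus\cM$. If $Tf=\mu f$, then $Uf_t=f_o$ and $Uf_o=2\mu f_o-f_t$. For $|\mu|<1$ this gives the eigenvectors $f_o-\lambda^{-1}f_t$ with $\lambda+\lambda^{-1}=2\mu$. Such a vector vanishes on $e$ and $\bar e$ exactly when $f$ vanishes at both ends of $e$. For $\mu=\pm1$, the modulus $|f|$ is constant and $Uf_o=Rf_o=\mu f_o$. A vector with $U\varphi=-R\varphi=\mu\varphi$ cannot cancel $f_o$ on both $e$ and $\bar e$, so no further dark vectors arise.

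Finally, $\langle f_o+\eps f_t,\psi\rangle=\langle f,q^\eps\rangle$ and $\langle f_o+\eps f_t,g_o+\eps g_t\rangle=2\langle f,(D+\eps A)g\rangle$. On $G$ these identities give $S_{\cT}=s(\cF)$. On $G^\circ$ they give (\ref{eq:lap}), because the vectors $f_o+\eps f_t$ form the orthogonal complement of $\cN^\eps$ in $\ker(R-\eps)$.
\end{proof}

We now describe the graphs. Let $H$ be a finite connected graph with $n$ vertices. An \emph{infinite tube} has vertices $(h,j)\in V(H)\times\mathbb Z$. Each layer $j$ is a copy of $H$, and $(h,j)$ is linked to $(h',j+1)$ for $(h,h')$ in a fixed nonempty set. The \emph{tube} $G_L$ consists of the layers $1,\dots,L-1$ and two fixed finite graphs, the caps. The cap $F$ is attached to layer $1$ and the cap $F'$ to layer $L-1$, by fixed sets of edges. The sink is a fixed subset of $F'$, the graph $G_L^\circ$ is assumed connected, and $\psi$ is a fixed state on the arcs with origin in $F$.

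The \emph{left end} is the subgraph induced by $F$ and layer $1$. The \emph{right end} is the subgraph induced by $F'\setminus V_s$ and layer $L-1$. Both are connected.

The \emph{ladder with cross-section $H$} is the Cartesian product of $H$ with the path $0,\dots,L$, with one loop added at every vertex of layers $0$ and $L$. These two layers are its caps. The case $H=K_2$ with a one-vertex sink is the fourth configuration of \cite{SKKS}. Throughout, $L\geq2$ and $N=L+1$. The constant $\rho\in(0,1)$ does not depend on $L$ or $\psi$, and may change from one formula to the next.

\section{Contribution of cycles and loops}\label{sec:flows}

In this section $G_L$ is an arbitrary tube. We first show that the flows carrying nothing along the tube contribute a constant, up to an exponentially small error. At most one further dimension then remains.

\subsection{Flows without flux}

Fix $\eps$. A \emph{sign function} on a graph is a map $\sigma$ from its vertices to $\{\pm1\}$ with $\sigma_t=-\eps\sigma_o$. For $\eps=-1$ we take $\sigma=1$. For $\eps=1$ a sign function exists exactly when the graph is bipartite. We will use the following fact.

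\begin{itemize}
\item[$(*)$] On a finite connected graph, the equations $R\chi=\eps\chi$, $\dv\chi=g$ are solvable for every $g$ if there is no sign function. If there is one, they are solvable exactly when $g\perp\sigma$.
\end{itemize}
Indeed, $f$ is orthogonal to all such divergences exactly when $f_o+\eps f_t=0$.

Suppose that the infinite tube has a sign function. For a flow $\varphi$ the vector $\sigma_o\varphi$ is antisymmetric and has zero divergence. Hence the \emph{flux}
\[
\Phi(\varphi)=\sum_{e\text{ from layer }j\text{ to layer }j+1}\sigma(o(e))\varphi(e)
\]
does not depend on $j$. Let $\cN_L^0$ be the space of flows on $G_L^\circ$ with zero flux. If there is no sign function, let it be the space of all flows. On the half-infinite tube, made of $F$ and all layers $j\geq1$, let $\cN^0_\infty$ be the $\ell^2$ closure of the finitely supported flows. Their flux is zero whenever it is defined. Denote the orthogonal projections onto these spaces by $P_L$ and $P_\infty$.

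\begin{lemma}\label{lem:decay}
Let $w$ be a fixed vector supported on arcs that meet the left end. Then
\[
\|P_Lw\|^2=\|P_\infty w\|^2+O(\rho^L),
\]
and the restriction of $P_Lw$ to the arcs that meet the right end has norm $O(\rho^L)$. The same holds with the two ends interchanged.
\end{lemma}

\begin{proof}
If the infinite tube has no sign function, choose $m$ so that $m$ consecutive layers have none. Otherwise take $m=1$. Let $\varphi=P_Lw$, where $L=\infty$ is allowed. Let $\varphi_j$ be the restriction of $\varphi$ to the arcs with both ends to the right of layer $j$, and put $E_j=\|\varphi_j\|^2$.

Take $1\leq j\leq L-1-m$. The function $\dv\varphi_j$ is supported on layer $j+1$ and is determined by $\varphi$ on the links between layers $j$ and $j+1$. If $\sigma$ exists, this function is orthogonal to $\sigma$, because the flux is zero. By $(*)$ there is a vector $\chi$ on the arcs within layers $j+1,\dots,j+m$ such that
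\[
R\chi=\eps\chi,\qquad \dv\chi=\dv\varphi_j,\qquad \|\chi\|^2\leq C_0(E_{j-1}-E_j).
\]
By periodicity, $C_0$ is independent of $j$ and $L$.

Put $\varphi^>=\varphi_j-\chi$ and $\varphi^<=\varphi-\varphi^>$. The flow $\varphi^<$ vanishes beyond layer $j+m$, so it lies in $\cN_L^0$, and hence so does $\varphi^>$. The supports of $\varphi^>$ and $w$ are disjoint. Therefore
\[
0=\langle\varphi^>,w\rangle=\langle\varphi^>,\varphi\rangle=E_j-\langle\chi,\varphi_j\rangle .
\]
The Cauchy--Schwarz inequality gives $E_j\leq\|\chi\|^2\leq C_0(E_{j-1}-E_j)$. Thus $E_j\leq\gamma E_{j-1}$ with $\gamma=C_0/(C_0+1)$, and both $E_j$ and $\|\varphi^>\|^2$ are $O(\gamma^j)$.

Now let $L$ be finite and take $j=L-2-m$. The bound on $E_j$ proves the claim about the right end. Let $\varphi$ be either of $P_Lw$ and $P_\infty w$, and let $\tilde\varphi$ be the other. The flow $\varphi^<$ belongs to both $\cN_L^0$ and $\cN_\infty^0$, so
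\[
\|\tilde\varphi\|^2\geq2\operatorname{Re}\langle w,\varphi^<\rangle-\|\varphi^<\|^2=\|\varphi\|^2-\|\varphi^>\|^2 .
\]
Both choices of $\varphi$ together give the first claim. The proof uses only $G_L^\circ$, so it also applies with the ends interchanged.
\end{proof}

\subsection{The flow between the two ends}

Make each edge of the infinite tube a unit resistor. There is a harmonic function of the form $p(h,j)=p_0(h)-rj$ with $r>0$. Indeed, the condition on $p_0$ is a Poisson equation on the finite connected quotient graph, and its right-hand side sums to zero. Put $I=p_o-p_t$. By summation by parts, the sum of $I^2$ over the arcs with origin in one layer is $2r$ times the total current between two layers. This current is therefore positive, and we scale $p$ to make it $1$. Then $r$ is the resistance of the tube per layer.

\begin{theorem}\label{thm:flows}
For every tube,
\[
S_{\cK}(L)=S_{\cK}^\infty+O(\rho^L),\qquad
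S_{\cM}(L)=S_{\cM}^\infty+\frac{\alpha}{L+\beta}+O(\rho^L),
\]
where $S_{\cK}^\infty$ and $S_{\cM}^\infty$ depend neither on the right cap nor on the sink.

If the infinite tube is bipartite and neither end is bipartite, then $\alpha=|\langle c,\psi\rangle|^2/(2r)$. Here $c$ is a vector determined by the half-infinite tube, and it is nonzero on some arc leaving $F$. The real constant $\beta$ does not depend on $\psi$. In all other cases $\alpha=0$.
\end{theorem}

\begin{proof}
Suppose that $\sigma$ exists and extends to one of the ends. This is so for $\eps=-1$, and for $\eps=1$ when the infinite tube and that end are bipartite. Summing $\sigma\dv\varphi$ over that end shows that every flow has zero flux. In this case, and also when $\sigma$ does not exist, all flows lie in $\cN_L^0$. Lemma~\ref{lem:decay} with $w=\psi$ then proves the claim, with limit $\|P_\infty\psi\|^2$.

It remains to treat $\eps=1$ for a bipartite tube with two non-bipartite ends. Call an arc inner if it belongs to neither end, and put $u_L=\sigma_oI$ on the inner arcs. This vector is symmetric and has zero divergence on layers $2,\dots,L-2$. By $(*)$ it extends over both ends to a flow $u_L$ of flux $1$. We use the same extension at the left end for all $L$. At the right end we use a translate of one fixed vector, multiplied by the sign $\varsigma_L=\sigma(h,L)/\sigma(h,0)$, which is independent of $h$. Then
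\[
\|u_L\|^2=2rL+\mathrm{const}.
\]

For $\varphi\in\cN_L^0$ put $\iota=\sigma_o\varphi$. Summation by parts gives
\[
\sum_{e\text{ inner}}u_L(e)\varphi(e)
=2\sum_{e:\,1\to2}p(o(e))\iota(e)+2\sum_{e:\,L-1\to L-2}p(o(e))\iota(e),
\]
where the sums on the right run over arcs between the indicated layers. Since the flux is zero, we may replace $p(h,L-1)$ by $p(h,0)$ in the last sum. Adding the contributions of the two ends, we obtain
\[
P_Lu_L=P_L(w+\varsigma_Lw').
\]
Here $w$ is a fixed vector on arcs meeting the left end, and $w'$ is a translate of a fixed vector on arcs meeting the right end.

The vector $c_L=u_L-P_Lu_L$ spans the orthogonal complement of $\cN_L^0$ in $\cM$. Lemma~\ref{lem:decay} and polarization give
\[
\|c_L\|^2=\|u_L\|^2-\|P_Lu_L\|^2=2r(L+\beta)+O(\rho^L),\qquad
\langle c_L,\psi\rangle=\langle c,\psi\rangle+O(\rho^L),
\]
for a constant $\beta$. Here $c=u_\infty-P_\infty w$, and $u_\infty$ is the pointwise limit of $u_L$. The formula now follows from $S_{\cM}=\|P_L\psi\|^2+|\langle c_L,\psi\rangle|^2/\|c_L\|^2$. Finally, $c$ has flux $1$. Summing $\sigma\dv c$ over layer $1$ shows that $c$ is nonzero on some edge between that layer and $F$.
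\end{proof}

The theorem accounts for the four configurations of \cite{SKKS}. In the first two the right end is bipartite, and in the last two neither end is. It also applies to the dynamically percolated Grover walk. On a simple graph with unpaired loops, the survival probability of that walk is $S_{\cM}$ \cite[Section II]{MNSJ22}. Hence we have the following.

\begin{corollary}
On such a tube, the survival probability of the percolated Grover walk is eventually strictly decreasing, at rate $L^{-1}$, if the infinite tube is bipartite, neither end is bipartite and $\langle c,\psi\rangle\neq0$. Otherwise it converges exponentially.
\end{corollary}

\subsection{Constants for ladders}

Consider the ladder with cross-section $H$. Let $x(h)$ be the amplitude of $\psi$ on the arc from $(h,0)$ to $(h,1)$, and let $z(h)$ be its amplitude on the added loop at $(h,0)$. Let $y$ be its restriction to the arcs of the copy of $H$ in layer $0$. Put $Q_H^\eps=D_H+\eps A_H$ and
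\begin{gather*}
\lambda(\omega)=1+\frac\omega2-\sqrt{\omega+\frac{\omega^2}4},\qquad \Lambda_\eps=\lambda(Q_H^\eps),\\
v_\eps=(1-\Lambda_\eps)x+(1+\eps)z+\dv(y+\eps Ry).
\end{gather*}

\begin{theorem}\label{thm:const}
For the ladder with cross-section $H$,
\begin{equation}\label{eq:limit}
S_{\cK}^\infty+S_{\cM}^\infty=1-\frac12\sum_{\eps=\pm1}\Big(\langle x,\Lambda_\eps x\rangle+\langle v_\eps,(\Lambda_\eps^{-1}+\eps)^+v_\eps\rangle\Big).
\end{equation}
If $H$ is bipartite with two-colouring $\sigma$, and the sink is not the whole last layer, then
\begin{equation}\label{eq:alpha}
\alpha=\frac1{2n}\Big|\sum_h\sigma(h)\big(x(h)-z(h)\big)\Big|^2 .
\end{equation}
Otherwise $\alpha=0$.
\end{theorem}

\begin{proof}
The limit does not depend on the sink, so we may take the whole last layer as the sink and use (\ref{eq:lap}). On an eigenvector of $Q_H^\eps$ with eigenvalue $\omega\geq0$, the matrix $Q^\eps$ reduces to a tridiagonal matrix. Its diagonal is $(\omega+2+\eps,\omega+2,\dots,\omega+2,\omega+1)$ and its off-diagonal entries are $\eps$.

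Eliminate the layers from the far end. The pivots start at $\omega+1$ and are updated by $d\mapsto\omega+2-1/d$, so they converge to $1/\lambda$, where $\lambda=\lambda(\omega)$. Let $q_0,q_1$ be the corresponding components of $q^\eps$ on layers $0$ and $1$. The quadratic form converges to
\[
\lambda|q_1|^2+\frac{|q_0-\eps\lambda q_1|^2}{\lambda^{-1}+\eps}.
\]
For $\eps=-1$ and $\omega=0$ all pivots equal $1$ until layer $0$ and $q_0+q_1=0$, so the second term is absent. Since $q^\eps(\cdot,1)=\eps x$ and $q^\eps(\cdot,0)=x+(1+\eps)z+\dv(y+\eps Ry)$, we obtain (\ref{eq:limit}).

For (\ref{eq:alpha}), note that $p(h,j)=-j/n$ and $r=1/n$. At the left end choose $u_L=\sigma(h)/n$ on the edge from $(h,0)$ to $(h,1)$, $u_L=-\sigma(h)/n$ on the loop at $(h,0)$, and $u_L=0$ elsewhere. Restrict $u_L$ to these loops, or to the edges between layers $j$ and $j+1$ for some $j\leq L-2$. The scalar product of such a restriction with a flow is a multiple of the flux of that flow. Hence we can take $w=0$, and $c=u_\infty$.
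\end{proof}

For $H=K_2$ we have $\lambda(2)=2-\sqrt3$, and a state at one corner has $\alpha=|x-z|^2/4$, in agreement with \cite{SKKS}.

\section{Contribution of standing waves}\label{sec:waves}

An eigenfunction of $T$ can vanish around the sink for two reasons. A single transverse mode may vanish there. Alternatively, modes with different wave numbers may have the same eigenvalue and cancel each other. The following lemma, proved in the Appendix, shows that the second event involves only finitely many wave numbers, whatever the length.

\begin{lemma}\label{lem:finite}
Let $J(\xi)=J_0+\xi J_1$, where $J_0,J_1$ are real symmetric matrices and $J_1$ is positive definite. There are only finitely many pairs $\theta\neq\theta'$ in $\pi\mathbb Q\cap[0,\pi]$ such that $J(2\cos\theta)$ and $J(2\cos\theta')$ have a common eigenvalue.
\end{lemma}

We call such a pair a \emph{resonance}. The next lemma gives the contribution of finitely many modes. It applies when the caps are the layers $0$ and $L$.

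\begin{lemma}\label{lem:periodic}
For each $N$, let $f_i$ $(i\in\mathcal I_N)$ be $D$-orthonormal eigenfunctions of $T$, with span $\cG_N$. Suppose that $\mathcal I_N$ is a subset of a fixed finite set and that the eigenvalue of $f_i$ does not depend on $N$. Suppose also that $\mathcal I_N$, and the values of $\sqrt Nf_i$ on the first two and the last two layers, are periodic in $N$. Then $N\,s(\cF\cap\cG_N)$ is periodic in $N$.
\end{lemma}

\begin{proof}
A combination $\sum b_if_i$ of functions with a common eigenvalue has squared norm $\sum|b_i|^2$. It lies in $\cF$ exactly when $(b_i)$ satisfies linear equations whose coefficients are periodic in $N$. Its scalar product with $q^\eps$ is $N^{-1/2}$ times a linear form in $(\bar b_i)$ with periodic coefficients. The claim follows from (\ref{eq:s}).
\end{proof}

\subsection{Arbitrary cross-section}

Consider the ladder with cross-section $H$ and sink $Z\times\{L\}$, where $\emptyset\neq Z\subset V(H)$. Let $Y$ consist of $Z$ and its neighbours in $H$. If $Y=V(H)$, then $\cF=0$ for any arrangement of the end loops, since the eigenvalue equation propagates the zeros from layer to layer. This is the argument of \cite{SKKS} for two legs.

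For general $Y$ put
\[
B=D_H+2,\qquad J(\xi)=B^{-1/2}(A_H+\xi)B^{-1/2},\qquad \theta_k=\frac{\pi k}N,\qquad \xi_k=2\cos\theta_k .
\]
The path with a loop at each end has the orthonormal eigenvectors
\[
\phi_k(j)=\sqrt{\frac{2-\delta_{k0}}N}\,\cos\big(\theta_k(j+\tfrac12)\big),\qquad 0\leq k\leq N-1,
\]
with eigenvalues $\xi_k$. They satisfy $\phi_k(L-j)=\cos(N\theta_k)\phi_k(j)$ and $\phi_k(0)\neq0$. As $g$ runs over an orthonormal eigenbasis of $J(\xi_k)$, the functions $B^{-1/2}g\otimes\phi_k$ form a $D$-orthonormal eigenbasis of $T$, with the same eigenvalues. Such a function lies in $\cF$ exactly when $g$ vanishes on $Y$. Let $\cD(\xi)$ be the span of the eigenvectors of $J(\xi)$ that vanish on $Y$.

\begin{lemma}\label{lem:proj}
There is a rational matrix function $\Omega(\xi)$ without real poles with the following properties. For real $\xi$, it is an orthogonal projection commuting with $J(\xi)$. Its range is contained in $\cD(\xi)$, with equality for all but finitely many $\xi$. For $\xi\in[-2,2]$, the matrices $1\pm J(\xi)\Omega(\xi)$ are invertible.
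\end{lemma}

\begin{proof}
Let $1_Y$ be the coordinate projection onto $Y$. Then $\cD(\xi)$ is the kernel of the positive semidefinite matrix $M(\xi)=\sum_{i=0}^{n-1}J(\xi)^i1_YJ(\xi)^i$. Let $k_0$ be the least dimension of this kernel over real $\xi$. Then $\det(\zeta-M(\xi))=\zeta^{k_0}\varpi(\zeta,\xi)$, where $\varpi$ is a polynomial and $\varpi(0,\xi)\not\equiv0$. Put
\[
\Omega(\xi)=\varpi(M(\xi),\xi)/\varpi(0,\xi).
\]
Away from the zeros of the denominator, this is the orthogonal projection onto $\cD(\xi)$. It is bounded on the real line, so it has no real poles. The remaining properties of the projection pass to these zeros by continuity.

Suppose that $g\in\cD(\xi)$ and $J(\xi)g=-\eps g$. Then $u=B^{-1/2}g$ satisfies $(Q_H^\eps+2+\eps\xi)u=0$. For $|\xi|\leq2$ this forces $Q_H^\eps u=0$, so $|u|$ is constant. Since $u$ vanishes on $Y$, we get $g=0$.
\end{proof}

With $\xi=2\cos\theta$, define
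\begin{align*}
b^\eps(\theta)&=B^{-1/2}\Big(\cos\tfrac\theta2\;q^\eps(\cdot,0)+\cos\tfrac{3\theta}2\;q^\eps(\cdot,1)\Big),\\
\Gamma(\theta)&=\frac12\sum_{\eps=\pm1}\big\langle b^\eps(\theta),\,\Omega(\xi)\big(1+\eps J(\xi)\Omega(\xi)\big)^{-1}b^\eps(\theta)\big\rangle .
\end{align*}
The function $\Gamma$ is real-analytic, even and $2\pi$-periodic, and $\Gamma(\pi)=0$.

\begin{theorem}\label{thm:waves}
For every cross-section $H$ and every sink in the last layer,
\[
S_{\cT}(L)=\frac2\pi\int_0^\pi\Gamma(\theta)\,d\theta+\frac{\kappa(L)}{L+1}+O(\rho^L).
\]
The function $\kappa$ is nonnegative and periodic, with a period that depends only on $H$ and $Z$.
\end{theorem}

\begin{proof}
Let $\Theta$ be the set of angles $\theta\in\pi\mathbb Q\cap[0,\pi)$ that belong to a resonance, or for which the range of $\Omega(2\cos\theta)$ differs from $\cD(2\cos\theta)$. It is finite by Lemmas~\ref{lem:finite} and~\ref{lem:proj}. Let $d$ be a common denominator of the numbers $\theta/\pi$, $\theta\in\Theta$.

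For each $k$, the space $\cF_k=B^{-1/2}\operatorname{ran}\Omega(\xi_k)\otimes\phi_k$ is contained in $\cF$. By (\ref{eq:s}),
\[
s(\cF_k)=\frac{2-\delta_{k0}}N\,\Gamma(\theta_k).
\]
Let $\cG_N$ be the span of all the basis functions with $\theta_k\in\Theta$. If $\theta_k\notin\Theta$, no eigenvalue of $J(\xi_k)$ occurs for another value of $k$. Consequently
\[
\cF=(\cF\cap\cG_N)\oplus\bigoplus_{\theta_k\notin\Theta}\cF_k,
\]
and so
\begin{equation}\label{eq:split}
S_{\cT}=\sum_{k=0}^{N-1}s(\cF_k)+\Big[s(\cF\cap\cG_N)-\sum_{\theta_k\in\Theta}s(\cF_k)\Big].
\end{equation}

The bracket is nonnegative, because $\cF_k\subset\cF\cap\cG_N$ for $\theta_k\in\Theta$. The set of angles in $\Theta$ that occur among the $\theta_k$, and the signs $\cos(N\theta)$ of these angles, depend only on $N$ modulo $2d$. By Lemma~\ref{lem:periodic}, the bracket equals $\kappa(L)/N$ with $\kappa$ of period $2d$.

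Since $\Gamma$ is even and $\Gamma(\pi)=0$, the first sum in (\ref{eq:split}) is
\[
\frac1N\sum_{k=-N+1}^{N}\Gamma\Big(\frac{\pi k}N\Big)=2\sum_{m\in\mathbb Z}\widehat\Gamma(2Nm),
\]
where $\widehat\Gamma$ denotes the Fourier coefficients. They decay exponentially by analyticity, and the term $m=0$ is the stated integral.
\end{proof}

Adding the contributions, we reach the main result.

\begin{corollary}\label{cor:main}
For the ladder with any cross-section $H$, any sink in the last layer and any initial state in the first layer,
\[
S(L)=S_\infty+\frac{\alpha}{L+\beta}+\frac{\kappa(L)}{L+1}+O(\rho^L).
\]
Here $S_\infty$ is the sum of (\ref{eq:limit}) and $\frac2\pi\int_0^\pi\Gamma$, the constant $\alpha$ is given by Theorem~\ref{thm:const}, and $\kappa\geq0$ is periodic. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\alpha=0$ and $\kappa\equiv0$. Then $S(L)$ converges exponentially.
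\item[(ii)] $\kappa$ is constant and $\alpha+\kappa>0$. Then $S(L)$ is eventually strictly decreasing, and $S(L)-S_\infty\sim(\alpha+\kappa)/L$.
\item[(iii)] $\kappa$ is not constant. Then $S(L)$ has infinitely many upward and infinitely many downward jumps of order $L^{-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The formula combines Lemma~\ref{lem:dec} with Theorems~\ref{thm:flows}, \ref{thm:const} and~\ref{thm:waves}. It gives $S(L+1)-S(L)=(\kappa(L+1)-\kappa(L))/L+O(L^{-2})$. If $\kappa$ is constant, this difference is $-(\alpha+\kappa)/L^2+O(L^{-3})$.
\end{proof}

Only (i) and (ii) occur for two legs. We show next that (iii) is the rule for wider ladders.

\subsection{Ladders with at least three legs}

Let $H$ be the path $1,\dots,W$. The sink is the corner $(W,L)$, and the walk starts at the opposite corner $(1,0)$. Its amplitudes are $x$ along the leg, $y$ along the rung and $z$ on the loop. By (\ref{eq:alpha}), $\alpha=|x-z|^2/(2W)$.

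\begin{theorem}\label{thm:wide}
Let $W\geq3$. Then $S_{\cT}(L)=\kappa(L)/(L+1)$ exactly. Case (iii) of Corollary~\ref{cor:main} holds for every initial state, except when $W=3$ and $(x,y,z)$ is proportional to $(1,-2,1)$. For $W=3$,
\begin{equation}\label{eq:three}
\kappa(L)=\begin{cases}\frac15\big(|x+y+z|^2+|x-z|^2\big)&\text{if }8\mid L+1,\\[2pt] 0&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
The matrix $J(\xi)$ is tridiagonal with nonzero off-diagonal entries, so no eigenvector vanishes at an end vertex. Thus $\cD(\xi)=0$ and $\Gamma=0$, and (\ref{eq:split}) gives the first claim. If $N$ is coprime to $d$, the only possible $\theta_k\in\Theta$ is $\theta_0=0$. A single wave number gives no element of $\cF$, so $\kappa(L)=0$.

Now let $2(W+1)$ divide $N$. For $g\in\mathbb C^W$ define $f$ by
\begin{equation}\label{eq:rec}
f(\cdot,-1)=f(\cdot,0)=g,\qquad f(\cdot,j+1)=-A_Hf(\cdot,j)-f(\cdot,j-1).
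\end{equation}
The eigenvalues of $-A_H$ are $2\cos(\pi l/(W+1))$, $1\leq l\leq W$. Hence $f$ has period $2(W+1)$ in $j$, and $f(\cdot,L)=f(\cdot,L+1)=g$. This means that $Tf=0$, including at the loops. If $g(W-1)=g(W)=0$, the equation at the sink gives $f(W,L-1)=0$, so $f\in\cF$.

The choice $g=\delta_1$ gives
\begin{equation}\label{eq:ov}
\langle f_o,\psi\rangle=x+y+z,\qquad\langle f_t,\psi\rangle=z-x .
\end{equation}
Both numbers vanish only for multiples of $(1,-2,1)$. For $W\geq4$ we may also take $g=\delta_2$, which gives $\langle f_t,\psi\rangle=y-x$. So $\kappa(L)>0$ apart from the stated exception, and $\kappa$ is not constant.

Let $W=3$, so that $B=\operatorname{diag}(3,4,3)$. Let $0\neq f\in\cF$ satisfy $Tf=\mu f$. The eigenvalue equation determines $f$ from its last layer, so we may assume $f(\cdot,L)=\delta_1$. Write $f=\sum_ku_k\otimes\phi_k$. Then $(\mu B-A_H)u_k=\xi_ku_k$. No eigenvector of $\mu B-A_H$ is orthogonal to $\delta_1$, so all three of its eigenvalues occur among the $\xi_k$. In particular they are algebraic integers whose conjugates lie in $[-2,2]$.

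One of these eigenvalues is $3\mu$, with eigenvector $(1,0,-1)$, and their sum is $10\mu$. Hence $\mu=10\mu-3\cdot3\mu$ is an algebraic integer whose conjugates have modulus at most $2/3$. Its norm is an integer of modulus less than one, so $\mu=0$. The three eigenvalues are then $0,\pm\sqrt2$, which requires $4\mid N$.

Conversely, let $4\mid N$. Running the recursion in (\ref{eq:rec}) from layer $L$ downwards gives the layers
\[
(1,0,0),\quad(-1,-1,0),\quad(0,1,1),\quad(0,0,-1),
\]
then the same four in reverse order, and so on with period $8$. The equations at layer $0$ hold, so this function spans $\cF$. Each group of four layers contributes $3+7+7+3$ to its squared norm, whence $\langle f,f\rangle_D=5N$. If $N\equiv4\pmod 8$, then $f$ vanishes at $(1,0)$ and at its neighbours, so $S_{\cT}=0$. If $8\mid N$, then (\ref{eq:ov}) holds. Since $\mu=0$, the vectors $f_o$ and $f_t$ are orthogonal, each of squared norm $5N$. This proves (\ref{eq:three}).
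\end{proof}

The uniform state $x=y=z=1/\sqrt3$ is orthogonal to every flow, so on two legs it is always absorbed. On three legs, (\ref{eq:three}) gives $S(L)=3/(5(L+1))$ for $L=7,15,23,\dots$, and $S(L)=0$ for all other lengths.

\subsection{Zigzag nanotubes}

The zigzag tube $(W,0)$ has vertices $(h,j)$ with $h\in\mathbb Z_{2W}$ and $0\leq j\leq L$. Each layer is a cycle of length $2W$, and $(h,j)$ is linked to $(h+1,j+1)$ for odd $h$. As in \cite{MNJ}, loops make the graph $3$-regular. They sit at the even vertices of layer $0$ and the odd vertices of layer $L$. We take the sink $(1,L)$ and an initial state in layer $0$. The infinite tube is bipartite and both ends contain loops, so Theorem~\ref{thm:flows} applies with $\alpha=|\langle c,\psi\rangle|^2/(2r)$.

\begin{theorem}\label{thm:zig}
Let $W\geq3$ be odd. Then $S_{\cT}(L)=\kappa(L)/(L+1)$ with $\kappa$ periodic, so (\ref{eq:main}) holds. There are no standing waves when $L+1$ is coprime to a certain integer $d=d(W)$. There are standing waves when $W\mid L+1$, and then $\kappa(L)>0$ for the walk started on the loop at $(0,0)$. For $W=3$, standing waves exist if and only if $3\mid L+1$.
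\end{theorem}

\begin{proof}
Assign to $(h,j)$ the row number $2j$ if $h$ is even and $2j+1$ if $h$ is odd. Consider the functions $e^{i\pi l(h-j)/W}u(\text{row})$ with $|l|<W/2$. They span $\mathbb C^V$. With $a=a_l=2\cos(\pi l/W)>0$, the eigenvalue equation becomes
\[
3\mu\,u(2j)=a\,u(2j+1)+u(2j-1),\qquad 3\mu\,u(2j+1)=a\,u(2j)+u(2j+2),
\]
with $u(-1)=u(0)$ and $u(2N)=u(2N-1)$. This is a tridiagonal problem, so $u(0)\neq0$ and $u(2N-1)\neq0$ for every eigenvector. Substitution shows that the solutions are
\[
u(2j)=\cos(j\theta+\delta),\qquad u(2j-1)=\cos(j\theta-\delta),\qquad 3\mu e^{2i\delta}=1+ae^{i\theta},
\]
where $\theta=\pi k/N$. For $0<k<N$ both signs of $\mu$ occur, and $\|u\|^2=N$. For $k=0$ and $k=N$ we take $\delta=0$, so that $3\mu=1\pm a$ and $\|u\|^2=2N$. This gives $2N$ distinct eigenvalues, so the list is complete. In all cases
\[
9\mu^2-1=a^2+2a\cos\theta .
\]

Suppose first that an eigenfunction $f\in\cF$ involves only one value of $|l|$. Since $f(1,L)=0$, it is a multiple of
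\begin{equation}\label{eq:sine}
\sin\big(\pi l(h-j+L-1)/W\big)\,u(\text{row}),\qquad l\neq0 .
\end{equation}
This function vanishes at the neighbours $(0,L)$ and $(2,L)$ of the sink exactly when $u(2N-2)=0$. The last equation reads $a\,u(2N-2)=(3\mu-1)u(2N-1)$. So the condition is $\mu=1/3$, which requires $\theta=\pi-\pi|l|/W$.

If several values of $|l|$ are involved, then any two of them satisfy
\begin{equation}\label{eq:res}
a_l^2+2a_l\cos\theta=a_{l'}^2+2a_{l'}\cos\theta' .
\end{equation}
For $\theta=\theta'$ this forces $2\cos\theta=-a_l-a_{l'}$. For $\theta\neq\theta'$ it has finitely many solutions in $\pi\mathbb Q\cap[0,\pi]$, by Lemma~\ref{lem:finite} applied to $J(\xi)=\operatorname{diag}(a_l^2+a_l\xi)$.

Thus $\cF$ lies in the span of the modes whose wave numbers belong to a fixed finite set $\Theta\subset\pi\mathbb Q$. The explicit solutions above satisfy the hypotheses of Lemma~\ref{lem:periodic}, which gives the first claim. Let $d$ be a common denominator of $\Theta/\pi$. If $N$ is coprime to $d$, only $\theta\in\{0,\pi\}$ remains. The numbers $1\pm a_l$, $0\leq l<W/2$, are distinct and different from $1$, so $\cF=0$.

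If $W\mid N$, then (\ref{eq:sine}) with $l=1$ and $\mu=1/3$ belongs to $\cF$. Its value at $(0,0)$ is $\sin(\pi(N-2)/W)\,u(0)\neq0$. Hence $f_o$ has nonzero overlap with the loop at that vertex.

Finally let $W=3$, so that $a_0=2$ and $a_1=1$. A standing wave with a single $|l|$ needs $\theta=2\pi/3$. With $\xi=2\cos\theta$ and $\xi'=2\cos\theta'$, equation (\ref{eq:res}) reads $\xi'=2\xi+3$. Every conjugate of $\xi'$ is at most $2$, so every conjugate of $\xi$ is at most $-1/2$. If $e^{i\theta}$ has order $m$, then $2\cos(2\pi/m)$ is a conjugate of $\xi$, and therefore $m\in\{2,3\}$. It follows that $\theta'\in\{2\pi/3,\pi/3\}$. In each case $3\mid N$.
\end{proof}

For these tubes, the theorem identifies the dark states that appear only at certain lengths, which were reported in \cite{MNJ}. Those lengths form a finite union of arithmetic progressions, and along each progression the loss of transport is exactly proportional to $1/(L+1)$.

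\section{Conclusions}\label{sec:concl}

We have determined the survival probability of the Grover walk, up to an exponentially small error, on ladders of arbitrary cross-section and on zigzag nanotubes of odd circumference. Two different mechanisms produce a term of order $L^{-1}$.

The first is the stretched state of \cite{MNSJ20,SKKS}. It is present exactly when the tube is bipartite and each end contains a loop or an odd cycle outside the sink. Its squared norm grows as twice the electrical resistance of the tube. This part of the analysis holds for every tube as defined in Section~\ref{sec:not}, and it gives the full answer for the percolated walk.

The second is a coincidence between the eigenvalues of different transverse modes. Only finitely many wave numbers can take part, so the resulting coefficient is periodic in the length. Among planar ladders with the source and the sink at opposite corners, it is absent for two legs and present for every larger width.

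Our treatment of standing waves needs the loops at the ends, which make the wave numbers rational multiples of $\pi$. It does not cover general caps, armchair tubes, or zigzag tubes of even circumference. For those graphs Theorem~\ref{thm:flows} still determines $S_{\cK}+S_{\cM}$, while the behaviour of $S_{\cT}$ remains open.

\appendix

\section{Finitely many resonances}

We prove Lemma~\ref{lem:finite} using two classical results.
\begin{itemize}
\item Rellich's theorem \cite[Chapter II, \S6]{Kato}. The eigenvalues and orthonormal eigenvectors of $J_0+\xi J_1$ can be chosen as real-analytic functions $\nu_i(\xi)$ and $g_i(\xi)$ on $\mathbb R$.
\item The theorem of Ihara, Serre and Tate \cite{Lang}. Suppose that an irreducible algebraic curve in $(\mathbb C^*)^2$ has infinitely many points whose two coordinates are roots of unity. Then it has an equation $u^bv^{-a}=\zeta$, with integers $(a,b)\neq(0,0)$ and a root of unity $\zeta$.
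\end{itemize}
Note that $\nu_i'=\langle g_i,J_1g_i\rangle>0$. Consider the polynomial
\[
\Delta(\xi,\xi')=\det\big(J(\xi)\otimes1-1\otimes J(\xi')\big)=\prod_{i,j}\big(\nu_i(\xi)-\nu_j(\xi')\big).
\]
It is not identically zero, since it is positive for $\xi'=0$ and large $\xi$. Hence the equation $\Delta(u+u^{-1},v+v^{-1})=0$ defines a finite union of irreducible curves. Each resonance gives a point $(e^{i\theta},e^{i\theta'})$ on one of them.

Suppose that there are infinitely many resonances. Then one curve contains infinitely many of these points, and so has the form $u^bv^{-a}=\zeta$. Fix a resonance $(\theta,\theta')$ on it. The curve contains $(e^{i(\theta+a\tau)},e^{i(\theta'+b\tau)})$ for all real $\tau$. A finite product of real-analytic functions vanishes identically only if one factor does. So for some $i,j$ and all $\tau$,
\[
\nu_i\big(2\cos(\theta+a\tau)\big)=\nu_j\big(2\cos(\theta'+b\tau)\big).
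\]
Differentiation shows that $a\sin(\theta+a\tau)$ and $b\sin(\theta'+b\tau)$ differ by a positive factor at every $\tau$.

If $a=0$, the second function vanishes identically and so $b=0$, which is excluded. Thus $a\neq0$, and likewise $b\neq0$. The two functions have the same zeros, so $|a|=|b|$. They then have the same zeros, signs and amplitude, and are equal. By integration, $\cos(\theta+a\tau)-\cos(\theta'+b\tau)$ is constant. Its mean over a period is zero, so the constant is zero. At $\tau=0$ this gives $\cos\theta=\cos\theta'$, which is impossible for distinct angles in $[0,\pi]$. \qed

\begin{thebibliography}{99}

\bibitem{KB} H.~Krovi and T.~A.~Brun, Quantum walks with infinite hitting times, Phys. Rev. A \textbf{74}, 042334 (2006).

\bibitem{KSS} N.~Konno, E.~Segawa and M.~\v Stefa\v n\'ak, Relation between quantum walks with tails and quantum walks with sinks on finite graphs, arXiv:2105.03111 (2021).

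\bibitem{HKSS} Yu.~Higuchi, N.~Konno, I.~Sato and E.~Segawa, Spectral and asymptotic properties of Grover walks on crystal lattices, J. Funct. Anal. \textbf{267}, 4197 (2014).

\bibitem{MNSJ20} J.~Mare\v s, J.~Novotn\'y, M.~\v Stefa\v n\'ak and I.~Jex, A counterintuitive role of geometry in transport by quantum walks, Phys. Rev. A \textbf{101}, 032113 (2020).

\bibitem{SKKS} E.~Segawa, S.~Koyama, N.~Konno and M.~\v Stefa\v n\'ak, Survival probability of the Grover walk on the ladder graph, arXiv:2205.13188 (2022).

\bibitem{MNSJ22} J.~Mare\v s, J.~Novotn\'y, M.~\v Stefa\v n\'ak and I.~Jex, Key graph properties affecting transport efficiency of flip-flop Grover percolated quantum walks, arXiv:2202.09582 (2022).

\bibitem{MNJ} J.~Mare\v s, J.~Novotn\'y and I.~Jex, Quantum walk transport on carbon nanotube structures, arXiv:2001.03505 (2020).

\bibitem{APVW} A.~Ambainis, K.~Pr\=usis, J.~Vihrovs and T.~G.~Wong, Oscillatory localization of quantum walks analyzed by classical electric circuits, arXiv:1606.02136 (2016).

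\bibitem{MZ} A.~Mohan and H.~Zhan, Discrete quantum walks with marked vertices and their average vertex mixing matrices, arXiv:2411.16676 (2024).

\bibitem{Toupin} R.~A.~Toupin, Saint-Venant's principle, Arch. Rational Mech. Anal. \textbf{18}, 83 (1965).

\bibitem{NP} G.~Notarstefano and G.~Parlangeli, Controllability and observability of grid graphs via reduction and symmetries, arXiv:1203.0129 (2012).

\bibitem{Lang} S.~Lang, Division points on curves, Ann. Mat. Pura Appl. \textbf{70}, 229 (1965).

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin (1976).

\end{thebibliography}

\end{document}
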